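\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\LP}{\mathrm{LP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title{From Prefix Beck-Fiala to Flow Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bansal, Rohwedder and Svensson showed that a bound of $C$ for the prefix Beck-Fiala problem implies integrality gaps of $O(C)$ for max flow time and $O(\min\{\log n,\log P\}\cdot C)$ for total flow time on unrelated machines. We give a short, self-contained proof with explicit constants. For both objectives we round only the assignment of jobs to machines, by one and the same lemma, and then let every machine follow a fixed priority rule. For total flow time this removes the auxiliary linear program, the reordering of its solutions, and the appeal to a theorem of Bansal and Kulkarni.
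\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the theorem of Bansal, Rohwedder and Svensson~\cite{BRS22} that turns prefix discrepancy bounds into guarantees for flow time scheduling.

We are given a set $J$ of $n$ jobs and a set $M$ of $m$ \emph{unrelated} machines. Job $j$ is released at time $r_j$ and needs $p_{ij}\in(0,\infty]$ units of time if it is placed on machine $i$.\footnote{A job with $p_{ij}=0$ can be placed on $i$ and ignored. Variables for pairs with $p_{ij}=\infty$ are fixed to zero and left out of all sums.} Jobs may be preempted, but may not change machines. A job is \emph{alive} from its release until its completion, and the length $F_j$ of this half-open interval is its flow time. The two objectives are the max flow time $\max_j F_j$ and the total flow time $\sum_j F_j$. We write $P$ for the largest ratio of two finite processing times. Logarithms are to base $2$.

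\paragraph{Prefix discrepancy.}
An instance of the \emph{prefix Beck-Fiala} problem is a sequence of vectors $v^{(1)},\dotsc,v^{(N)}$ with $\ell_1$-norm at most $1$. Its discrepancy is at most $C$ if there are signs $\eps_1,\dotsc,\eps_N\in\{-1,1\}$ with
\[
  \lVert \eps_1v^{(1)}+\dots+\eps_kv^{(k)}\rVert_\infty\le C
  \qquad\text{for all } k=1,\dotsc,N .
\]
The signed sum of any block of consecutive vectors is then a difference of two prefixes, and so has $\ell_\infty$-norm at most $2C$. Banaszczyk's theorem~\cite{Ban12} gives $C=O(\sqrt{\log N})$ in every dimension.

\paragraph{The earlier proof.}
For each objective, \cite{BRS22} first reduce to half-integral LP solutions and then round these using the signs. Most of the work goes into total flow time, where they round the \emph{time} at which a job is processed along with its machine. They pass to an auxiliary LP with relaxed capacities. Since different machines may process the jobs in different orders, they make the orders consistent by an exchange argument. The rounded solution is still not a schedule, and a theorem of Bansal and Kulkarni~\cite[Section 2.2]{BK15} converts it into one. Finally, the factor $\log P$ is replaced by $\log n$ through a preprocessing of the instance.

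\subsection{Results}

We prove the main theorem of~\cite{BRS22} in the following form. The two linear programs are the standard ones and are stated in Sections~\ref{sec:assignment-lp} and~\ref{sec:time-lp}.

\begin{theorem}\label{thm:main}
Let $C\ge1$ bound the discrepancy of all prefix Beck-Fiala instances with at most $n^2$ vectors. Then, on instances with $n$ jobs,
\begin{enumerate}
\item the assignment LP for max flow time has integrality gap at most $4C+2$, and
\item the time indexed LP for total flow time has integrality gap at most
\[
  (32C+14)\,\bigl(2+\log\min\{n,P\}\bigr).
\]
\end{enumerate}
\end{theorem}

The bound $n^2$ on the number of vectors is the same as in~\cite{BRS22}. Also as there, the hypothesis is needed only for vectors with at most two non-zero entries, of opposite signs. The dimension is $m$ in the first part and at most $m(2+\log P)$ in the second.

The simplification comes from never rounding the times. If a machine gives priority to a set of jobs, then its backlog on this set depends only on how much of their work is \emph{released} in each interval. So it suffices to preserve released work, and the order of release is the same on all machines. We do this separately for each size class. At every moment, the number of alive jobs of a class is then bounded by $O(C)$ plus a term that the LP pays for. It remains to count how many classes are present over time, and one count gives both $\log P$ and $\log n$.

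For max flow time our argument is a condensed form of the one in~\cite{BRS22}. We phrase its rounding step so that it serves total flow time without change. No outside result is used in the proof of Theorem~\ref{thm:main}.

\paragraph{Algorithmic aspects.}
The reduction remains constructive. Given an LP solution, it solves at most $\lceil\log n\rceil$ prefix Beck-Fiala instances and otherwise takes polynomial time. The usual discretization of the input (see~\cite{BK15}) is needed only to give the time indexed LP polynomial size, and plays no role in bounding its gap.

\subsection{Outline}

Section~\ref{sec:max} proves the rounding lemma and a formula for the backlog of a machine, which together give the first part of Theorem~\ref{thm:main}. Section~\ref{sec:total} derives the second part from the same two lemmas.

\subsection{Related work}

\paragraph{Total flow time.}
Comparing unfinished work class by class is a standard technique~\cite{AALR99,AA03}. Avrahami and Azar~\cite{AA03} showed for identical machines that it is enough to keep the dispatched work of each class balanced over time. Garg and Kumar~\cite{GK07} round the time indexed LP class by class in the restricted assignment setting, using unsplittable flows. Our argument follows this line. Lemma~\ref{lem:alive} in particular adapts the backlog argument of~\cite[Section 2.2]{BK15}. There a job is held back until the time chosen for it by the rounding, whereas here it is available from its release and we compare directly with the fractional solution. Using one coordinate for each machine and class is taken from~\cite{BRS22}.

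\paragraph{Max flow time.}
The step from interval discrepancy to max flow time is well known~\cite{BK15,MS20}. Liu and Reis~\cite{LR26} obtained a constant rounding error when the size of a job does not depend on the machine and every machine is allowed. See~\cite{BLRT26} for further work on rounding under prefix constraints.

\paragraph{Prefix discrepancy and rounding.}
Rounding one binary digit at a time is the method of Lov\'asz, Spencer and Vesztergombi~\cite{LSV86}; see also~\cite[Chapter 1]{BN26}. Pairing entries so as to preserve cardinality constraints appears in work of Doerr~\cite{Doe06}. The vectors in Lemma~\ref{lem:round}, and the idea of flipping all signs to control the cost, are those of~\cite{BRS22}. The recent proofs of the Koml\'os conjecture do not bound prefixes; see~\cite{KL26}. Banaszczyk's prefix bound can now be attained by an efficient randomized algorithm~\cite{Ade26}.

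\section{Max flow time}
\label{sec:max}

Throughout the paper we number the jobs $1,\dotsc,n$ so that $r_1\le\dots\le r_n$. The jobs released during any interval of time are then consecutive. We also set
\[
  D=4C+1 .
\]

\subsection{The assignment LP}
\label{sec:assignment-lp}

The value of the assignment LP is the least $T$ for which the following system has a solution $x\ge0$.
\begin{align}
  \sum_{i\in M}x_{ij}&=1 &&\forall j\in J \notag\\
  \sum_{j:\,r_j\in[s,t]}p_{ij}x_{ij}&\le t-s+T &&\forall i\in M,\ \forall s\le t \label{eq:interval}\\
  x_{ij}&=0 &&\forall i,j\text{ with }p_{ij}>T \notag
\end{align}

\subsection{Rounding fractional assignments}

We state the rounding for an arbitrary finite set $A$ of \emph{bins}. A \emph{fractional assignment} is a non-negative $x\in\R^{A\times J}$ with $\sum_{a\in A}x_{aj}=1$ for every job $j$.

\begin{lemma}\label{lem:round}
Let $x$ be a fractional assignment, and let weights $w_{aj}\in[0,1]$ and costs $c_{aj}\ge0$ be given. There is an integral assignment $z$, supported on the support of $x$, such that $\sum_{a,j}c_{aj}z_{aj}\le\sum_{a,j}c_{aj}x_{aj}$ and
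\[
  \Big|\sum_{j\in I}w_{aj}(z_{aj}-x_{aj})\Big|\le D
\]
for every bin $a$ and every set $I$ of consecutive jobs.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log n\rceil$. We change $x$ in steps so that its entries become multiples of $2^{-\ell}$, then of $2^{-\ell+1}$, and so on until they are integers. No step raises the cost or changes a zero entry. The \emph{error} of a step is the largest change it makes to a sum $\sum_{j\in I}w_{aj}x_{aj}$.

First round every entry down to a multiple of $2^{-\ell}$. A job then loses a total of $q\,2^{-\ell}$ for some integer $q$, and less than $2^{-\ell}$ in each entry. Return this amount by adding $2^{-\ell}$ to the $q$ cheapest of its entries that were lowered. This is the cheapest way to return it with at most $2^{-\ell}$ per lowered entry, so the cost is at most what it was. Every entry has moved by at most $1/n$, so the error is at most $1$.

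Now suppose that all entries are multiples of $2^{-h}$, where $1\le h\le\ell$. Call $x_{aj}$ \emph{odd} if $2^hx_{aj}$ is odd. Since $\sum_a2^hx_{aj}=2^h$, each job has an even number of odd entries, and at most $2^h$ of them. Pair up the odd entries of each job. For each pair $x_{aj},x_{bj}$ form the vector
\[
  v=\tfrac12\,(w_{aj}e_a-w_{bj}e_b)\in\R^A,
\]
where $e_a$ is the unit vector of bin $a$, and list these vectors in the order of their jobs. There are at most $2^{h-1}n\le n^2$ of them, each of $\ell_1$-norm at most $1$, so they have signs with prefix discrepancy at most $C$. For a pair with sign $\eps$, add $\eps2^{-h}$ to $x_{aj}$ and subtract it from $x_{bj}$.

Odd entries are at least $2^{-h}$, so the result is a fractional assignment, and its entries are multiples of $2^{-h+1}$. Flipping all signs keeps the discrepancy and negates the change in cost, so we may assume that the cost does not rise. The sum $\sum_{j\in I}w_{aj}x_{aj}$ changes by $2^{-h+1}$ times coordinate $a$ of the signed sum of a block of consecutive vectors. Hence the error is at most $2^{-h+1}\cdot2C$.

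All errors together amount to at most $1+\sum_{h\ge1}4C\,2^{-h}=D$.
\end{proof}

\subsection{From assignments to schedules}

The \emph{backlog} of a set $S$ of jobs at time $t$ is the total remaining processing time of the jobs of $S$ that are alive at $t$.

\begin{lemma}\label{lem:backlog}
Let $S$ be a set of jobs assigned to machine $i$, and suppose that $i$ works on $S$ whenever a job of $S$ is alive. Then the backlog of $S$ at any time $t$ equals
\[
  \sum_{j\in S:\,r_j\in[s,t]}p_{ij}-(t-s)
\]
for some $s\le t$ that is either $t$ or a release time.
\end{lemma}

\begin{proof}
Take the least $s\le t$ such that $i$ works on $S$ throughout $[s,t)$. Every job $j\in S$ with $r_j<s$ is complete at time $s$, since otherwise $i$ would work on $S$ throughout $[r_j,t)$. So the $t-s$ units of work done in $[s,t)$ all go to jobs of $S$ released in $[s,t]$, which gives the formula. If $s<t$, then the job processed at time $s$ is released at $s$.
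\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Let $x$ be feasible for $T$, and let $p_{\max}\le T$ be the largest $p_{ij}$ with $x_{ij}>0$. Apply Lemma~\ref{lem:round} with the machines as bins, weights $p_{ij}/p_{\max}$ on the support of $x$, and zero costs. Assign the jobs according to $z$, and let each machine always run its alive job of smallest index.

If job $j$ is on machine $i$, then $F_j$ is at most the backlog at time $r_j$ of all jobs on $i$. By Lemma~\ref{lem:backlog}, Lemma~\ref{lem:round} and~\eqref{eq:interval}, for some $s\le r_j$,
\[
  F_j\le\sum_{j':\,r_{j'}\in[s,r_j]}p_{ij'}z_{ij'}-(r_j-s)\le T+Dp_{\max}\le(4C+2)\,T .\qedhere
\]
\end{proof}

With Banaszczyk's bound, the integrality gap is therefore $O(\sqrt{\log n})$.

\section{Total flow time}
\label{sec:total}

Total flow time counts waiting jobs, and an excess of $2^k$ units of work could be one job or $2^k$ jobs. We therefore apply Lemma~\ref{lem:round} with a separate bin for each machine and size class.

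\subsection{The time indexed LP}
\label{sec:time-lp}

As usual for this LP, release times and finite processing times are integers. For each integer $t\ge r_j$, the variable $y_{ijt}\ge0$ is the work that machine $i$ does on job $j$ in the slot $[t,t+1)$.
\begin{align}
  \min\ \sum_{i,j}\sum_{t\ge r_j}\Big(\frac{t-r_j}{p_{ij}}&+\frac12\Big)y_{ijt} \notag\\
  \sum_{i}\sum_{t\ge r_j}\frac{y_{ijt}}{p_{ij}}&=1 &&\forall j\in J \notag\\
  \sum_{j:\,r_j\le t}y_{ijt}&\le1 &&\forall i\in M,\ \forall t \label{eq:capacity}
\end{align}
Fix a solution $y$ and call its value $\LP$. Let $x_{ij}=\sum_ty_{ijt}/p_{ij}$, which is a fractional assignment of jobs to machines. Let $R_{ij}(t)=\sum_{t'\ge t}y_{ijt'}$ for integers $t\ge r_j$, and $R_{ij}(t)=0$ for $t<r_j$. This is the LP's backlog of job $j$ on machine $i$. Comparing coefficients with the objective, and using $p_{ij}\ge1$, we get
\begin{equation}\label{eq:lp-bounds}
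  \sum_{i,j}p_{ij}x_{ij}=\sum_{i,j,t}y_{ijt}\le2\,\LP,
  \qquad
  \sum_{i,j,t}\frac{R_{ij}(t)}{p_{ij}}=\sum_{i,j}\sum_{t\ge r_j}\frac{t-r_j+1}{p_{ij}}\,y_{ijt}\le2\,\LP .
\end{equation}

\subsection{Rounding the assignment}

The \emph{class} of job $j$ on machine $i$ is $k_{ij}=\lfloor\log p_{ij}\rfloor$. Let $J_{ik}$ be the set of jobs of class at most $k$ on $i$. Put the fraction $x_{ij}$ into the bin $(i,k_{ij})$, with weight $p_{ij}/2^{k_{ij}+1}$ and cost $p_{ij}$. The remaining entries, weights and costs are zero.

Lemma~\ref{lem:round} gives an integral assignment, which we read as an assignment $z$ of jobs to machines. Write $p_j$ for the processing time of $j$ on its machine. The cost guarantee and~\eqref{eq:lp-bounds} give
\begin{equation}\label{eq:work}
  B:=\sum_jp_j\le2\,\LP .
\end{equation}
On every machine, the work of class $k$ released in any interval grows by at most $2^{k+1}D$. Summing over the classes up to $k$, we obtain for all $i$, $k$ and $s\le t$ that
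\begin{equation}\label{eq:released}
  \sum_{j\in J_{ik}:\,r_j\in[s,t]}p_{ij}z_{ij}\ \le\sum_{j\in J_{ik}:\,r_j\in[s,t]}p_{ij}x_{ij}+4D\cdot2^k .
\end{equation}

The schedule is now fixed by a priority rule: \emph{each machine runs its alive job of lowest class, breaking ties by smallest index.} All preemptions and completions happen at integer times.

\subsection{Counting the alive jobs}

For an integer $t$, let $N_{ik}(t)$ be the number of jobs of class $k$ that are alive on machine $i$ at time $t$. Thus $\sum_jF_j=\sum_{i,k,t}N_{ik}(t)$.

\begin{lemma}\label{lem:alive}
For all $i$, $k$ and $t$ we have $N_{ik}(t)\le4D+1+2^{-k}\sum_{j\in J_{ik}}R_{ij}(t)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of jobs of $J_{ik}$ assigned to $i$. Among the jobs of class $k$ alive on $i$ at time $t$, the one of smallest index was released no later than the others and has priority over them. So the others have not been started, and the backlog of $S$ is at least $2^k(N_{ik}(t)-1)$. By Lemma~\ref{lem:backlog} and~\eqref{eq:released}, there is an integer $s\le t$ with
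\[
  2^k\bigl(N_{ik}(t)-1\bigr)\le\sum_{j\in J_{ik}:\,r_j\in[s,t]}p_{ij}x_{ij}-(t-s)+4D\cdot2^k .
\]
The sum on the right is work that $y$ does on machine $i$ from time $s$ on. By~\eqref{eq:capacity}, at most $t-s$ of it is done before time $t$. The rest is counted in $\sum_{j\in J_{ik}}R_{ij}(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Let $Q$ be the number of triples $(i,k,t)$ with $N_{ik}(t)>0$, and sum Lemma~\ref{lem:alive} over these triples. The total coefficient of $R_{ij}(t)$ is at most $\sum_{k\ge k_{ij}}2^{-k}\le4/p_{ij}$. So~\eqref{eq:lp-bounds} yields
\[
  \sum_jF_j\le(4D+1)\,Q+8\,\LP .
\]

To bound $Q$, let $p^*=\max_jp_j$. A machine with an alive job is not idle. In each of the $p_j$ slots in which it runs job $j$, the classes alive on it lie between $\lfloor\log p_j\rfloor$ and $\lfloor\log p^*\rfloor$. Hence
\[
  Q\le\sum_jp_j\Big(2+\log\frac{p^*}{p_j}\Big)\le B\,\bigl(2+\log\min\{n,P\}\bigr).
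\]
In the last step, the bound with $P$ holds because $p^*/p_j\le P$. The bound with $n$ follows from concavity of the logarithm and $p^*\le B$:
\[
  \sum_j\frac{p_j}{B}\log\frac{p^*}{p_j}\le\log\frac{np^*}{B}\le\log n .
\]
Since $B\le2\,\LP$ by~\eqref{eq:work} and $4D+1=16C+5$, we conclude that
\[
  \sum_jF_j\le(32C+14)\,\bigl(2+\log\min\{n,P\}\bigr)\cdot\LP .\qedhere
\]
\end{proof}

With Banaszczyk's bound, the integrality gap is therefore $O(\min\{\log n,\log P\}\cdot\sqrt{\log n})$.

\end{document}
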